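\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\let\eps=\varepsilon
\let\theta=\vartheta
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ccP}{\mathscr P}
\newcommand{\ccQ}{\mathscr Q}
\newcommand{\Cs}{\mathcal C_7^{-}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Removal in hypergraphs with $4$-cycle-free links]{A short proof of the removal lemma for hypergraphs with $4$-cycle-free links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu, Reiher, R\"odl, and Schacht proved that in a $K_{1,2,2}$-free $3$-uniform hypergraph on~$n$ vertices with $o(n^4)$ copies of the tight $7$-cycle minus an edge, all these copies can be destroyed by deleting $o(n^{5/2})$ hyperedges. We give a short, self-contained proof, which needs neither hypergraph regularity nor a dense removal lemma and yields a tower-type bound.
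\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The triangle removal lemma of Ruzsa and Szemer\'edi~\cite{RS78} and its extension to hypergraphs~\cite{G07,NRS06,RS04} say that if a fixed hypergraph~$F$ occurs only $o(n^{v(F)})$ times in a $k$-uniform hypergraph on~$n$ vertices, then some set of $o(n^k)$ hyperedges meets all its copies. This conclusion is empty when there are only $o(n^k)$ hyperedges to begin with, and versions scaled to the actual density require further hypotheses. Conlon, Fox, Sudakov, and Zhao~\cite{CFSZ21} discovered that the absence of $4$-cycles can serve as such a hypothesis.

\begin{thm}[Conlon, Fox, Sudakov \& Zhao]\label{thm:CFSZ}
In a $C_4$-free graph on~$n$ vertices with $o(n^{5/2})$ copies of~$C_5$, some set of $o(n^{3/2})$ edges meets all these copies. \qed
\end{thm}

Extensions to longer odd cycles can be found in the work of Pascadi~\cite{P23} and Zhang~\cite{Z26}. All of these proofs approximate the given graph by a dense one and then appeal to the dense removal lemma.

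Recently, Basu, Reiher, R\"odl, and Schacht~\cite{BRRS26} obtained a $3$-uniform counterpart of Theorem~\ref{thm:CFSZ}. It concerns the hypergraph~$\Cs$ with vertices $0,\dots,6$ and hyperedges
\[
	012\,,\quad 123\,,\quad 234\,,\quad 345\,,\quad 456\,,\quad 560\,,
\]
that is, the tight $7$-cycle minus an edge. The host hypergraph is required to contain no copy of~$K_{1,2,2}$, the complete tripartite hypergraph with classes of sizes $1$, $2$, and~$2$. Equivalently, the links of its vertices are $C_4$-free. Such a hypergraph has $O(n^{5/2})$ hyperedges, and a construction of Mubayi~\cite{Mub02} attains this order of magnitude. Our purpose is to give a simple proof of the main result of~\cite{BRRS26}.

\begin{thm}[Basu, Reiher, R\"odl \& Schacht]\label{thm:main}
Given $\mu>0$, there are $c>0$ and~$n_0$ with the following property. Every $K_{1,2,2}$-free $3$-uniform hypergraph on $n\ge n_0$ vertices with at most~$cn^4$ copies of~$\Cs$ has a set of fewer than $\mu n^{5/2}$ hyperedges whose deletion leaves no copy of~$\Cs$.
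\end{thm}

The proof in~\cite{BRRS26} develops a sparse hypergraph regularity lemma and a matching counting lemma, and then applies the dense removal lemma for $5$-uniform hypergraphs. The proof below uses none of these tools. It works with partitions of the vertex set only, and it assumes nothing beyond the Cauchy--Schwarz inequality and the spectral theorem for symmetric matrices. As a by-product, $1/c$ is bounded by a tower of twos of height~$O(\mu^{-2})$.

Several ideas are borrowed from earlier work. From the counting lemma in~\cite{BRRS26} we take the decomposition of~$\Cs$ into three tight paths with two hyperedges each. Vertex partitions were derived from eigenvectors by Frieze and Kannan~\cite{FK99} and by Szegedy~\cite{Sz11}, and from walk counts by Lov\'asz and Szegedy~\cite{LS07}. Pascadi~\cite{P23} used moments of the spectrum for cycle removal in sparse graphs. The comparison of a coarse and a much finer partition of almost equal index goes back to Alon, Fischer, Krivelevich, and Szegedy~\cite{AFKS00}, and our use of it resembles that of Tao~\cite{Tao06a,Tao06b}. What makes the proof short is that these ideas reduce the problem to the removal of walks with both ends in a given set, which can be done greedily.

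In \S\ref{sec:outline} we state four propositions and derive Theorem~\ref{thm:main} from them. They are proved, independently of each other, in \S\S\ref{sec:closed}\,--\,\ref{sec:removal}.

\section{Outline of the proof}\label{sec:outline}

We regard a copy of~$\Cs$ as a walk that ends in the vertex where it began. After a preliminary cleaning there are few such walks (see Proposition~\ref{prop:closed}). We then find a partition of the vertex set such that, after a further small deletion, few walks even end in the \emph{class} where they began (see Propositions~\ref{prop:smooth} and~\ref{prop:coarse}). Here `few' can be made as small as we wish in terms of the number of classes. This allows us to destroy those walks one class at a time (see Proposition~\ref{prop:removal}).

From now on, $H=(V,E)$ denotes a $3$-uniform hypergraph on~$n$ vertices. For $U\subseteq V$, an ordered pair $e=(x,y)\in V^2$, and $u,v\in V$ we put
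\[
	d_U(e)=\big|\{z\in U\colon xyz\in E\}\big|
	\qquad\text{and}\qquad
	m_y(u,v)=\big|\{z\in V\colon uyz,\, vyz\in E\}\big|\,.
\]
Thus $d_V(u,y)=m_y(u,u)$ is the \emph{codegree} of~$u$ and~$y$. If~$H$ is $K_{1,2,2}$-free, then
\begin{equation}\label{eq:unique}
	m_y(u,v)\le 1\qquad\text{whenever } u\ne v\,.
\end{equation}
Summing this over all $y\in V$ and all distinct $u,v\in U$ gives
\begin{equation}\label{eq:squares}
	\sum_{e\in V^2}d_U(e)\big(d_U(e)-1\big)\le n|U|^2\,.
\end{equation}
For $B\ge 2$ we call~$H$ \emph{$B$-bounded} if it is $K_{1,2,2}$-free and all its codegrees are at most~$B\sqrt n$.

\begin{dfn}[Walks]
A \emph{walk of length~$r$} is a sequence $v_0\dots v_{r+1}$ of not necessarily distinct vertices with $v_{i-1}v_iv_{i+1}\in E$ for $1\le i\le r$. We write $w(u,v)$ for the number of walks of length six with $v_0=u$ and $v_7=v$. A \emph{closed walk} is a walk of length six with $v_0=v_7$. For a partition~$\ccP$ of~$V$, a \emph{$\ccP$-walk} is a walk of length six with~$v_0$ and~$v_7$ in the same class of~$\ccP$.
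\end{dfn}

Closed walks are the same as homomorphisms from~$\Cs$ to~$H$, and they are $\ccP$-walks for every~$\ccP$. The first proposition disposes of large codegrees and of non-injective homomorphisms.

\begin{prop}[Closed walks]\label{prop:closed}
Let $B\ge 2$, and let~$H$ be $K_{1,2,2}$-free with at most~$cn^4$ copies of~$\Cs$. By deleting at most $n^{5/2}/B$ hyperedges one can obtain a $B$-bounded hypergraph with at most $7!\,cn^4+13B^3n^{7/2}$ closed walks.
\end{prop}

\begin{dfn}[Smooth partition]
A partition of~$V$ is \emph{$\eps$-smooth} if any two vertices~$u$ and~$v$ from the same class satisfy $w(u,v)\le w(u,u)+\eps n^3$.
\end{dfn}

Note that refining a partition preserves $\eps$-smoothness. A short eigenvalue argument provides smooth partitions of bounded size.

\begin{prop}[Smooth partitions]\label{prop:smooth}
For all $B\ge 2$ and $\eps\in(0,1]$ there is an integer $T(B,\eps)\le\exp\big((B/\eps)^{O(1)}\big)$ such that every $B$-bounded hypergraph has an $\eps$-smooth partition with at most $T(B,\eps)$ classes.
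\end{prop}

The number of classes is far larger than $1/\eps$, whereas we need it to be far smaller. We therefore pass to a coarser partition, at a cost measured by the following quantity.

\begin{dfn}[Index]
The \emph{index} of a partition~$\ccP$ of~$V$ into non-empty classes is
\[
	\Ind(\ccP)=\frac1{n^2}\sum_{P\in\ccP}\sum_{e\in V^2}\frac{d_P(e)^2}{|P|}\,.
\]
\end{dfn}

In a $B$-bounded hypergraph we have $\sum_e d_P(e)\le |P|Bn^{3/2}$, so that~\eqref{eq:squares} yields
\begin{equation}\label{eq:index}
	0\le \Ind(\ccP)\le\frac1{n^2}\sum_{P\in\ccP}\big(n|P|+Bn^{3/2}\big)=1+\frac{B|\ccP|}{\sqrt n}\,.
\end{equation}
The point of the next proposition is that the bound on the number of walks does not depend on~$\eta$.

\begin{prop}[Coarse partitions]\label{prop:coarse}
Let $\eps,\eta>0$, and let~$H$ have at most~$\eps n^4$ closed walks. Suppose that an $\eps$-smooth partition~$\ccQ$ refines a partition~$\ccP$ and that $\Ind(\ccQ)\le\Ind(\ccP)+\eta$. Then one can delete at most $\sqrt{2\eta}\,n^{5/2}$ hyperedges so that the number of remaining $\ccP$-walks is at most $4\eps n^5$.
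\end{prop}

The last ingredient is a removal lemma for $\ccP$-walks with polynomial bounds.

\begin{prop}[Walk removal lemma]\label{prop:removal}
Let $\theta>0$, and let~$\ccP$ be a partition of~$V$. If the number of $\ccP$-walks in~$H$ is at most $4\theta^6n^5$, then all of them can be destroyed by deleting at most $9|\ccP|\theta n^{5/2}$ hyperedges.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:closed}, \ref{prop:smooth}, \ref{prop:coarse}, and~\ref{prop:removal}]
We may suppose $\mu\le 1$. Put $B=3/\mu$, $s=\lceil 36/\mu^2\rceil$, and $k_0=1$, and define recursively
\[
	\theta_i=\frac{\mu}{30k_i}
	\qquad\text{and}\qquad
	k_{i+1}=k_i\cdot T(B,\theta_i^6)\,.
\]
We shall show that $c=\theta_s^6/(2\cdot 7!)$ is as required. Since $k_{i+1}\le\exp\big((2k_i/\mu)^{O(1)}\big)$, this also gives the tower-type bound mentioned in the introduction.

Let~$n$ be sufficiently large, and consider a $K_{1,2,2}$-free hypergraph on~$n$ vertices with at most~$cn^4$ copies of~$\Cs$. By Proposition~\ref{prop:closed}, the deletion of at most $\mu n^{5/2}/3$ hyperedges leaves a $B$-bounded hypergraph~$H$ with at most $\theta_s^6n^4$ closed walks.

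Set $\ccP_0=\{V\}$. For $0\le i<s$ let $\ccP_{i+1}$ be the common refinement of~$\ccP_i$ and a $\theta_i^6$-smooth partition for~$H$ given by Proposition~\ref{prop:smooth}. Then $\ccP_{i+1}$ is $\theta_i^6$-smooth and has at most~$k_{i+1}$ classes. As~$n$ is large, \eqref{eq:index} shows that the indices of $\ccP_0,\dots,\ccP_s$ lie in $[0,2]$. Hence there is some $i<s$ with
\[
	\Ind(\ccP_{i+1})\le\Ind(\ccP_i)+2/s\,.
\]

Because of $\theta_s\le\theta_i$, Proposition~\ref{prop:coarse} applies to $\ccP=\ccP_i$ and $\ccQ=\ccP_{i+1}$ with $\eps=\theta_i^6$ and $\eta=2/s$. It deletes at most $2n^{5/2}/\sqrt s\le\mu n^{5/2}/3$ hyperedges and reduces the number of $\ccP_i$-walks to at most $4\theta_i^6n^5$. Proposition~\ref{prop:removal} destroys these walks at the expense of at most $9k_i\theta_in^{5/2}<\mu n^{5/2}/3$ further hyperedges. Fewer than $\mu n^{5/2}$ hyperedges have been deleted altogether, and what remains has no closed walk, and thus no copy of~$\Cs$.
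\end{proof}

\section{Closed walks}\label{sec:closed}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
Put $D=B\sqrt n\ge 2$ and delete every hyperedge containing a pair of codegree greater than~$D$. Such a pair~$e$ satisfies $d_V(e)-1\ge D/2$, and it appears in~\eqref{eq:squares} in both orders. So~\eqref{eq:squares} with $U=V$ shows that at most $n^3/D=n^{5/2}/B$ hyperedges are deleted. The remaining hypergraph is $B$-bounded, and at most $7!\,cn^4$ of its closed walks $v_0\dots v_6v_0$ have seven distinct vertices.

We count the others by choosing their vertices in order. There are at most~$n^2$ choices for $(v_0,v_1)$ and at most~$D$ choices for each of $v_2,\dots,v_6$. Suppose first that $v_0,\dots,v_5$ are not distinct.
\begin{itemize}
\item If $v_0=v_4$, then there is one choice for~$v_4$, and there are at most $m_{v_2}(v_0,v_1)\le 1$ choices for~$v_3$. This gives at most $n^2D^3$ closed walks.
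\item If $v_0\ne v_4$, then $v_i=v_j$ for some $(i,j)\in\{(0,3),(0,5),(1,4),(1,5),(2,5)\}$. Given $(i,j)$, there is one choice for~$v_j$, and there are at most $m_{v_5}(v_0,v_4)\le 1$ choices for~$v_6$. This gives at most $5n^2D^3$ closed walks.
\end{itemize}
By reversing the walks we see that there are also at most $6n^2D^3$ closed walks in which $v_0,v_6,v_5,\dots,v_2$ are not distinct. In the only remaining case we have $v_1=v_6$ and $v_2\ne v_5$. Here there are at most $n^2D^3$ choices for $v_1\dots v_5$ and then at most $m_{v_1}(v_2,v_5)\le 1$ choices for~$v_0$. In total, at most $13n^2D^3=13B^3n^{7/2}$ closed walks have fewer than seven distinct vertices.
\end{proof}

\section{Smooth partitions}\label{sec:smooth}

We express $w(u,v)$ through a symmetric matrix with few large eigenvalues, and we classify the vertices according to the corresponding coordinates. All norms are Euclidean.

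\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
For $u\in V$ define $q_u\in\RR^{V^2}$ by $q_u(y,z)=m_y(u,z)$, which is the number of walks of the form $uxyz$. Let~$A$ be the $V^2\times V^2$ matrix whose entry in row $(y,z)$ and column $(y',z')$ is~$1$ if $yzz'y'$ is a walk, and~$0$ otherwise. It is symmetric, because the reverse of a walk is a walk. Splitting a walk $uxyzz'y'x'v$ into the three walks $uxyz$, $yzz'y'$, and $vx'y'z'$, we obtain
\begin{equation}\label{eq:form}
	w(u,v)=\langle q_u,Aq_v\rangle\,.
\end{equation}

Put $L=2Bn$, and let $M(u,v)$ be~$B\sqrt n$ if $u=v$ and~$1$ otherwise. Since~$H$ is $B$-bounded, we have $m_y(u,v)\le M(u,v)$ for all $u,v,y\in V$. Consequently,
\[
	\|q_u\|^2\le n\sum_{z\in V}M(u,z)^2\le n(n+B^2n)\le L^2\,.
\]
The trace of~$A^4$ counts the families of pairs $(y_i,z_i)$, indexed by $i\in\ZZ/4\ZZ$, such that $z_{i-1}z_iy_i$ and $y_iz_iz_{i+1}$ are hyperedges for every~$i$. Choosing $z_1,\dots,z_4$ first, we find
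\[
	\tr(A^4)
	=\sum_{z_1,\dots,z_4}\,\prod_{i\in\ZZ/4\ZZ}m_{z_i}(z_{i-1},z_{i+1})
	\le\sum_{z_1,\dots,z_4}M(z_1,z_3)^2M(z_2,z_4)^2
	\le(n^2+B^2n^2)^2\le L^4\,.
\]

Set $\gamma=\eps/(24B^3)$. By the last estimate, all eigenvalues of~$A$ have absolute value at most~$L$, and the number~$r$ of those exceeding~$\gamma L$ in absolute value (counted with multiplicity) is at most~$\gamma^{-4}$. Let~$\pi$ be the orthogonal projection onto the $r$-dimensional space spanned by the corresponding eigenvectors. Then every $g\in\RR^{V^2}$ satisfies
\begin{equation}\label{eq:split}
	\|Ag\|\le\|A\pi g\|+\|A(g-\pi g)\|\le L\|\pi g\|+\gamma L\|g\|\,.
\end{equation}

The points $\pi q_u$ lie in an $r$-dimensional ball of radius~$L$. Select a maximal set of them with mutual distances greater than $\gamma L/2$. The balls of radius $\gamma L/4$ around the selected points are disjoint, so a comparison of volumes shows that there are at most $(1+4/\gamma)^r\le(5/\gamma)^{\gamma^{-4}}$ such points. Assign every vertex~$u$ to a selected point at distance at most $\gamma L/2$ from~$\pi q_u$. This partitions~$V$ into at most $T(B,\eps)=\big\lfloor(5/\gamma)^{\gamma^{-4}}\big\rfloor$ classes.

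If~$u$ and~$v$ are in the same class, then $g=q_v-q_u$ satisfies $\|\pi g\|\le\gamma L$ and $\|g\|\le 2L$. Therefore~\eqref{eq:form} and~\eqref{eq:split} give
\[
	w(u,v)-w(u,u)=\langle q_u,Ag\rangle\le L\cdot 3\gamma L^2=\eps n^3\,.\qedhere
\]
\end{proof}

\section{Coarse partitions}\label{sec:coarse}

We delete the hyperedges joining a pair to a class of~$\ccP$ whenever they are spread unevenly over the classes of~$\ccQ$ inside it. For the hyperedges that remain, passing from~$\ccQ$ to~$\ccP$ costs only a factor of two in a suitably normalised count of walks.

\begin{proof}[Proof of Proposition~\ref{prop:coarse}]
The letters~$P$ and~$Q$ will denote classes of~$\ccP$ and~$\ccQ$, respectively, and the numbers $d_U(e)$ and $w(u,v)$ always refer to~$H$ before the deletion. For $Q\subseteq P$ and $e\in V^2$ put
\[
	\Delta_Q(e)=\frac{d_Q(e)}{|Q|}-\frac{d_P(e)}{|P|}
	\qquad\text{and}\qquad
	\sigma_P(e)=\sum_{Q\subseteq P}|Q|\,\Delta_Q(e)^2\,.
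\]
Expanding the product and using $\sum_{Q\subseteq P}d_Q=d_P$, we get for all $e,e'\in V^2$ that
\begin{equation}\label{eq:cov}
	\sum_{Q\subseteq P}|Q|\,\Delta_Q(e)\Delta_Q(e')
	=\sum_{Q\subseteq P}\frac{d_Q(e)d_Q(e')}{|Q|}-\frac{d_P(e)d_P(e')}{|P|}\,.
\end{equation}
In particular, the case $e=e'$ shows that $\sum_{P,e}\sigma_P(e)=\big(\Ind(\ccQ)-\Ind(\ccP)\big)n^2\le\eta n^2$.

Call~$e$ \emph{good for~$P$} if $\sigma_P(e)\le d_P(e)^2/(2|P|)$. Whenever $e=(x,y)$ is not good for~$P$, we delete the $d_P(e)<\sqrt{2|P|\sigma_P(e)}$ hyperedges $xyz$ with $z\in P$. By the Cauchy--Schwarz inequality, the number of deleted hyperedges is at most
\[
	\sum_{P,e}\sqrt{2|P|\sigma_P(e)}
	\le\Big(\sum_{P,e}2|P|\Big)^{1/2}\Big(\sum_{P,e}\sigma_P(e)\Big)^{1/2}
	\le\sqrt{2n^3\cdot\eta n^2}
	=\sqrt{2\eta}\,n^{5/2}\,.
\]

If~$e$ and~$e'$ are both good for~$P$, then, again by Cauchy--Schwarz, the left side of~\eqref{eq:cov} is at least $-\sqrt{\sigma_P(e)\sigma_P(e')}\ge-d_P(e)d_P(e')/(2|P|)$. Together with $|P|\le n$ this implies
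\begin{equation}\label{eq:good}
	d_P(e)d_P(e')\le 2n\sum_{Q\subseteq P}\frac{d_Q(e)d_Q(e')}{|Q|}\,.
\end{equation}

Now fix a walk $v_1\dots v_6$ in~$H$, and write $e=(v_1,v_2)$ and $e'=(v_5,v_6)$. It extends to at most $d_P(e)d_P(e')$ surviving walks $v_0\dots v_7$ with $v_0,v_7\in P$, and to none unless~$e$ and~$e'$ are both good for~$P$. By~\eqref{eq:good}, the number of its extensions to surviving $\ccP$-walks is therefore at most
\[
	2n\sum_{Q\in\ccQ}\frac{d_Q(e)d_Q(e')}{|Q|}\,.
\]
The sum of $d_Q(e)d_Q(e')$ over all walks $v_1\dots v_6$ in~$H$ equals $\sum_{u,v\in Q}w(u,v)$. Since~$\ccQ$ is $\eps$-smooth and~$H$ has at most~$\eps n^4$ closed walks, the number of surviving $\ccP$-walks is at most
\[
	2n\sum_{Q\in\ccQ}\frac1{|Q|}\sum_{u,v\in Q}w(u,v)
	\le 2n\sum_{u\in V}\big(w(u,u)+\eps n^3\big)
	\le 4\eps n^5\,.\qedhere
\]
\end{proof}

\section{Removal of walks}\label{sec:removal}

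The final argument is a variant of the familiar pruning of small degrees that is used for embedding trees.

\begin{proof}[Proof of Proposition~\ref{prop:removal}]
Put $h=\theta\sqrt n$. Fix a class $P\in\ccP$, and let~$N_P$ be the number of walks of length six in~$H$ with both ends in~$P$. Starting from $S_0=P\times V$, define for $j=1,\dots,5$ the set
\[
	S_j=\big\{(y,z)\in V^2\colon\text{at least $h$ vertices $x$ satisfy $(x,y)\in S_{j-1}$ and $xyz\in E$}\big\}\,.
\]
By induction on~$j$, every pair in~$S_j$ is the final pair of at least~$h^j$ walks of length~$j$ in~$H$ that start in~$P$. We delete every hyperedge that can be written as $xyz$ with
\begin{enumerate}
\item[(A)] $(x,y)\in S_{j-1}$ and $(y,z)\notin S_j$ for some $j\in\{1,\dots,5\}$, or
\item[(B)] $(x,y)\in S_5$ and $z\in P$.
\end{enumerate}
For every~$j$ and every pair $(y,z)\notin S_j$, rule~(A) deletes fewer than~$h$ hyperedges, so it deletes at most $5hn^2$ in all. Every triple $(x,y,z)$ arising in~(B) is the final triple of at least~$h^5$ of the walks counted by~$N_P$, so rule~(B) deletes at most $N_P/h^5$ hyperedges.

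Suppose that a walk $v_0\dots v_7$ with $v_0,v_7\in P$ survives. We have $(v_0,v_1)\in S_0$, and rule~(A) successively forces $(v_j,v_{j+1})\in S_j$ for $j=1,\dots,5$. But then $v_5v_6v_7$ was deleted by rule~(B), which is a contradiction.

Taking the union of these deletions over all $P\in\ccP$, we destroy every $\ccP$-walk, and the number of deleted hyperedges is at most
\[
	5|\ccP|hn^2+\frac1{h^5}\sum_{P\in\ccP}N_P
	\le\big(5|\ccP|+4\big)\theta n^{5/2}
	\le 9|\ccP|\theta n^{5/2}\,.\qedhere
\]
\end{proof}

\end{document}
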